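\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathcal P}

\begin{document}

\title{Explicit infinite Sidon and $B_h$ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite $B_h$ sequences from two interlaced towers of finite fields. For $h=6$ and for every $h\ge 8$ they are denser, by a power of $x$, than the sequences whose existence Cilleruelo proved by a probabilistic argument. For large $h$ the exponent rises from about $0.5/h$ to about $0.5224/h$. The construction uses neither random choices nor deletion, and its $n$-th term is computed in time polynomial in $\log n$.

For Sidon sequences we do not raise the exponent $\sqrt2-1$, but we attain it without deletion and with a membership test that runs in polylogarithmic time.
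\end{abstract}

\maketitle

\section{Introduction}

In the 1930s Sidon asked how dense an infinite set $A$ of positive integers can be if no integer is a sum of two of its elements in two different ways. More generally, $A$ is a $B_h$ sequence if a sum of $h$ of its elements determines the summands up to order. Sidon sequences are the case $h=2$. Write $A(x)=|A\cap[1,x]|$. Counting sums gives $A(x)\ll x^{1/h}$, while the greedy algorithm gives a $B_h$ sequence with $A(x)\gg x^{1/(2h-1)}$.

Erd\H os conjectured that Sidon sequences can reach every exponent below $1/2$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a power of $\log x$ over the greedy bound, and Ruzsa \cite{Ru} proved that $A(x)=x^{\sqrt2-1+o(1)}$ is possible. Cilleruelo \cite{C} replaced Ruzsa's random construction by an explicit one based on discrete logarithms. It gives the exponent $(3-\sqrt5)/2$ by a direct formula, and $\sqrt 2-1$ after some terms are deleted.

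For $h\ge 3$, Cilleruelo \cite{C} proved that there are $B_h$ sequences with
\begin{equation}\label{cill}
A(x)=x^{1/M_h+o(1)},\qquad M_h=h-1+\sqrt{(h-1)^2+1},
\end{equation}
extending his work with Tesoro \cite{CT} on $h=3,4$. This proof averages over the moduli of the construction and does not exhibit a sequence. O'Bryant's recent account \cite[\S5.3]{OB} gives \eqref{cill} as the best known bound.

Here we give an explicit construction for every $h\ge3$, which improves \eqref{cill} for all but four values of $h$. Its finite model is the classical moment curve
$$\{(z,z^2,\dots,z^h):\ z\in K\},$$
a $B_h$ set in $K^h$ whenever $K$ is a finite field of characteristic greater than $h$. For $h=2$ this is the parabola of Erd\H os and Tur\'an \cite{ET}, and the use of higher power sums is familiar from BCH codes \cite{BR}. When $K$ runs through a tower of quadratic extensions the curves are nested, so their union is still a $B_h$ set. The gaps between the fields are too wide to beat the greedy exponent, so we fill them with a second tower. The two towers write about half of their power sums on the same digits, and each keeps the other half to itself. In a sum of $h$ terms one of the towers contributes at most $h/2$, and its own digits identify those terms.

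The simplest form of this argument already beats the greedy exponent for every $h\ge 3$. Below, $\{y\}$ is the fractional part of $y$, and sequences $(a_n)$ are not necessarily listed in increasing order. Implied constants may depend on $h$ and $\epsilon$.

\begin{thm}\label{warm}
Let $h\ge3$, $\epsilon>0$ and
$$L_h'=\frac{h+1}2+\sqrt{2(h-1)^2+\{(h-1)/2\}^2}.$$
For suitable parameters, the sequence $A=(a_n)$ of section 2 is a $B_h$ sequence with $a_n\ll n^{L'_h+\epsilon}$. Its $n$-th term can be computed in $(\log 3n)^{O(1)}$ bit operations.
\end{thm}

Our main result comes from one more observation. The largest field that occurs in a sum has some digits which the other tower has not yet reached, and these identify one further term at no cost.

\begin{thm}\label{main}
Let $h=6$ or $h\ge 8$, and let $\epsilon>0$. Put $L_9=16$ and
$$L_h=\frac h2+\sqrt{2(h-1)^2+\{h/2\}^2}\qquad (h\ne 9).$$
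For suitable parameters, the sequence $A=(a_n)$ of section 2 is a $B_h$ sequence with $a_n\ll n^{L_h+\epsilon}$, and hence
$$A(x)\gg x^{1/L_h-\epsilon}.$$
Its $n$-th term can be computed in $(\log 3n)^{O(1)}$ bit operations.
\end{thm}

In every case $L_h<M_h$. Indeed $L_6=3+5\sqrt2<5+\sqrt{26}=M_6$. For $h\ge8$ we have $L_h\le 2h-2<M_h$, because
$$(3h/2-2)^2-2(h-1)^2-1/4=(h-1)(h-7)/4>0.$$
As $h\to\infty$ we have $L_h\sim(\sqrt2+\frac12)h$, whereas $M_h\sim 2h$. The table shows the reciprocals of the exponents, so smaller values are better.

\begin{center}\small
\begin{tabular}{l|cccccccc}
$h$&3&4&5&6&7&8&10&100\\ \hline
greedy&5&7&9&11&13&15&19&199\\
\cite{C}, existence&4.24&6.16&8.12&10.10&12.08&14.07&18.06&198.01\\
here, explicit&4.83&6.77&8.66&\textbf{10.07}&12.49&\textbf{13.90}&\textbf{17.73}&\textbf{190.01}
\end{tabular}
\end{center}

For $h=3,4,5,7$ our exponents are smaller than those of \eqref{cill}. Nor have we been able to raise the exponent for $h=2$, and the conjecture of Erd\H os remains open. In that case we strengthen the explicit construction of \cite{C} in a different direction. The algorithm given there lists the terms up to $x$ in $x^{\sqrt2-1+o(1)}$ steps. We show that nothing needs to be deleted, and that a single term can be computed or recognized in time polynomial in its number of digits.

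\begin{thm}\label{sidon}
The sequence $A=(a_f)$ of section 3, indexed by all irreducible polynomials $f\in\F_2[T]$ of sufficiently large degree, is a Sidon sequence with
$$A(x)=x^{\sqrt2-1+o(1)}.$$
There are deterministic algorithms that compute $a_f$ from $f$ in $(\log a_f)^{O(1)}$ bit operations, and decide whether a positive integer $a$ belongs to $A$ in $(\log 3a)^{O(1)}$ bit operations.
\end{thm}

The proof, given in the last section, keeps Cilleruelo's digits and his analysis of repeated sums. We replace his deletion rule by a condition of linear algebra, and we lengthen a term that fails the condition instead of removing it.

\section{The construction}

We shall use two consequences of Newton's identities.

\begin{lem}\label{newton}
Let $1\le l<p$, and let $y_1,\dots,y_l$ and $y_1',\dots,y_l'$ be different multisets in a field of characteristic $p$. Put $D_m=\sum_u y_u^m-\sum_u (y_u')^m$.
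\begin{enumerate}
\item[i)] $D_1,\dots,D_l$ are not all zero.
\item[ii)] If $l\ge2$ and $D_1=\dots=D_{l-1}=0$, then
$$l\,D_{l+1}=(l+1)(y_1+\dots+y_l)\,D_l.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_m$ and $e_m$ be the power sums and the elementary symmetric functions of the $y_u$, with $e_m=0$ for $m>l$. Define $s_m'$ and $e_m'$ in the same way for the $y_u'$. Then
\begin{equation}\label{N}
s_m=\sum_{j=1}^{m-1}(-1)^{j-1}e_js_{m-j}+(-1)^{m-1}me_m.
\end{equation}
For $m\le l<p$ it follows that $s_1,\dots,s_m$ determine $e_1,\dots,e_m$. Since $e_1,\dots,e_l$ determine the multiset, this proves i).

In ii) we have $s_j=s_j'$ and $e_j=e_j'$ for $j<l$. Put $\delta=(-1)^{l-1}(e_l-e_l')$. Subtracting the two versions of \eqref{N} gives $D_l=l\delta$ when $m=l$, and $D_{l+1}=e_1D_l+\delta s_1$ when $m=l+1$. As $s_1=e_1$, the claim follows.
\end{proof}

\subsection{Construction of the sequence}

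Let $h\ge3$. The parameters are a prime $p>h$ with $p\equiv1\pmod 4$, and integers
$$0<d_0<d_1<2d_0,\qquad 1\le k_0,k_1\le h-2.$$
For $i\ge0$ put
$$d_{i+2}=2d_i,\qquad k_{i+2}=k_i,\qquad w_i=(h-k_i)d_i.$$
The sequence $(d_i)$ is increasing. We require that
\begin{equation}\label{mono}
w_0\le w_1\le w_2,
\end{equation}
so that $(w_i)$ is nondecreasing. We also use the intervals of integers $J_0=(0,d_0]$, $J_1=(0,d_1]$ and $J_i=(d_{i-2},d_i]$ for $i\ge2$.

\smallskip
\emph{The towers.} Let $K_i$ be the field with $p^{d_i}$ elements. For $r\in\{0,1\}$, tower $r$ is the chain $K_r\subset K_{r+2}\subset K_{r+4}\subset\cdots$. To make it concrete, fix a nonsquare $\gamma_r\in K_r$. Since $|K_r|\equiv1\pmod4$, the polynomial $T^{2^j}-\gamma_r$ is irreducible over $K_r$ for every $j$ \cite[Theorem 3.75]{LN}. So we can take $K_{i+2}=K_i(\gamma_{i+2})$ with $\gamma_{i+2}^2=\gamma_i$.

Fix ordered bases of $K_0$ and $K_1$ over $\F_p$. As the basis of $K_{i+2}$, take the basis of $K_i$ followed by its multiples by $\gamma_{i+2}$. For $z$ in either tower, let $z[j]\in\F_p$ be its $j$-th coordinate. If $i\equiv r\pmod 2$, an element $z$ of tower $r$ lies in $K_i$ exactly when $z[j]=0$ for all $j>d_i$.

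\smallskip
\emph{The digits.} Arrange the pairs $(m,j)$ with $k_r<m\le h$ and $j\ge1$ in a list $\Lambda_r$. The pairs with $j\in J_r$ come first, then those with $j\in J_{r+2}$, and so on. Within each group we order by decreasing $m$, and then by increasing $j$. For $i\equiv r\pmod2$ the list has two properties.
\begin{enumerate}
\item[(a)] Its first $w_i$ entries are the pairs with $j\le d_i$.
\item[(b)] If $i\ge2$, its entries with index in $(w_i-d_i,w_i]$ are the pairs with $m\in\{k_r+1,k_r+2\}$ and $j\in J_i$.
\end{enumerate}
The second holds because $|J_i|=d_i/2$.

Our integers have three kinds of digit places:
\begin{itemize}
\item one \emph{marker};
\item \emph{private places} $(r,m,j)$, where $r\in\{0,1\}$, $1\le m\le k_r$ and $j\ge1$;
\item \emph{shared places}, numbered $\nu=1,2,\dots$.
\end{itemize}
To an element $z$ of tower $r$ we attach a finitely supported vector $\Phi_r(z)$ over $\F_p$, indexed by the places. Its entry at the marker is $r$. Its entry at $(r,m,j)$ is $(z^m)[j]$, and its entries at the private places of the other tower are $0$. Its entry at the shared place $\nu$ is $(z^m)[j]$, where $(m,j)$ is the $\nu$-th entry of $\Lambda_r$.

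We order the places by putting the marker first and adding the others in rounds $i=0,1,2,\dots$. With $w_{-1}=0$, round $i$ begins with the shared places $w_{i-1}<\nu\le w_i$. It ends with the private places $(r,m,j)$ that have $r\equiv i\pmod2$ and $j\in J_i$, ordered by decreasing $m$ and then by increasing $j$.

\smallskip
\emph{The terms.} Given $n\ge1$, let $t$ be the least integer with $t>d_1$ and $n<p^{t-1}$. Define $i\ge2$ by $d_{i-1}<t\le d_i$, and let $r\in\{0,1\}$ be the parity of $i$. We call $i$ the \emph{level} of $n$ and $r$ its \emph{type}. Let $z_n\in K_i$ be the element with
\begin{equation}\label{one}
z_n[d_{i-2}+1]=1
\end{equation}
whose other coordinates are the digits of $n$ in base $p$, starting from the least significant. Thus $z_n[j]=0$ for $j>t$. Let $x_0,x_1,\ldots\in\{0,\dots,p-1\}$ represent the entries of $\Phi_r(z_n)$, in the order of the places. We define
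$$a_n=\sum_{u\ge0}x_u\,(hp)^u .$$

By \eqref{one} we have $z_n\in K_i\setminus K_{i-2}$. So the type and $z_n$ determine the level, and then $n$. In other words, different indices of the same type give different elements $z_n$.

\subsection{Properties of the sequence}

Put $\beta=d_1/d_0$ and
\begin{equation}\label{L}
L=1+\max\Big\{k_0+(h-1)\beta,\ k_1+(h-1)\frac2\beta\Big\}.
\end{equation}

\begin{prop}\label{growth}
For fixed parameters we have
$$1\le a_n\ll n^{L(1+\log h/\log p)},$$
and $a_n$ can be computed in $(\log 3n)^{O(1)}$ bit operations.
\end{prop}

\begin{proof}
Let $t,i,r$ be as above. The digit of $a_n$ at the place $(r,1,d_{i-2}+1)$ is $1$, so $a_n\ge1$. By (a), all nonzero digits occur by the end of round $i$. The number of places up to that point is
$$1+w_i+k_id_i+k_{i-1}d_{i-1}=1+hd_i+k_{i-1}d_{i-1}.$$
The last $d_i-t$ of them carry the coordinates $z_n[j]$ with $t<j\le d_i$, which vanish. Now $d_{i-1}<t$, and $d_i/d_{i-1}$ is $\beta$ for odd $i$ and $2/\beta$ for even $i$. So the number of digits of $a_n$ is at most
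$$1+t+(h-1)d_i+k_{i-1}d_{i-1}\le 1+Lt.$$
Since $t\le \log_pn+d_1+2$, the upper bound follows.

To compute $a_n$ we need the first $h$ powers of $z_n$ in a field of degree $d_i<2t$. This field is $K_r[T]/(T^{2^j}-\gamma_r)$ with $j=(i-r)/2$. Up to order, our basis consists of the products of the fixed basis of $K_r$ with the powers of $T$. So ordinary polynomial arithmetic and a change of base give $a_n$ in $t^{O(1)}$ bit operations.
\end{proof}

By a \emph{repeated sum} we mean an equation
\begin{equation}\label{rep}
a_{n_1}+\dots+a_{n_l}=a_{n_1'}+\dots+a_{n_l'},\qquad 1\le l\le h,
\end{equation}
in which no index occurs on both sides. If there is no repeated sum, then the $a_n$ are distinct and, by cancelling common terms, they form a $B_h$ sequence.

\begin{prop}\label{shape}
Every repeated sum \eqref{rep} has the following properties.
\begin{enumerate}
\item[i)] For $r=0,1$, both sides have the same number $l_r$ of indices of type $r$.
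\item[ii)] $l_0\ge k_0+1$ and $l_1\ge k_1+1$.
\item[iii)] Let $i$ be the largest level that occurs, and let $r$ be its parity. If $w_{i-1}\le w_i-d_i$, then $l_r\ge k_r+2$.
\end{enumerate}
\end{prop}

\begin{proof}
The digits are less than $p$ and the base is $hp$, so there are no carries in \eqref{rep}. Reducing each digit modulo $p$, we see that the vectors $\Phi_r(z_n)$ have the same sum on both sides. The marker counts the indices of type $1$ modulo $p$. As $l<p$, this proves i).

Let $D_{r,m}$ be the sum of $z_n^m$ over the indices of type $r$ on the left, minus the corresponding sum on the right. If $l_r\ge1$, these sums run over different multisets of size $l_r$, so Lemma \ref{newton} applies to them. The private places give
\begin{equation}\label{priv}
D_{r,1}=\dots=D_{r,k_r}=0\qquad(r=0,1).
\end{equation}
If all the indices had the same type $r$, the shared places would also give $D_{r,m}=0$ for $k_r<m\le h$, contrary to Lemma \ref{newton}~i). Hence $l_0,l_1\ge1$. Now \eqref{priv} and Lemma \ref{newton}~i) show that $l_r>k_r$ for both $r$, which is ii).

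To prove iii), suppose that $l_r=k_r+1$. By symmetry we may assume that level $i$ occurs on the left. The indices of type $1-r$ have level at most $i-1$. By (a) and \eqref{mono}, they contribute nothing to the shared places $\nu>w_{i-1}$. In particular the shared places in $(w_i-d_i,w_i]$ receive contributions from type $r$ only. By (b),
$$D_{r,k_r+1}[j]=D_{r,k_r+2}[j]=0\qquad (j\in J_i).$$
Both $D_{r,k_r+1}$ and $D_{r,k_r+2}$ lie in $K_i$, so they lie in $K_{i-2}$.

Let $y$ be the sum of $z_n$ over the indices of type $r$ on the left. By \eqref{priv} and Lemma \ref{newton},
$$D_{r,k_r+1}\ne0,\qquad (k_r+1)D_{r,k_r+2}=(k_r+2)\,y\,D_{r,k_r+1}.$$
Since $k_r+2\le h<p$, it follows that $y\in K_{i-2}$. On the other hand, the summands of $y$ of level less than $i$ lie in $K_{i-2}$. So by \eqref{one}, the coordinate $y[d_{i-2}+1]$ is the number of indices of level $i$ on the left. This number lies between $1$ and $h$, so it is nonzero in $\F_p$. Thus $y\notin K_{i-2}$, a contradiction.
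\end{proof}

\subsection{Proof of Theorem \ref{warm}}\label{choice}

We first balance the two terms in \eqref{L}, for a prescribed value $\sigma$ of $k_0+k_1$. Put
$$\eta=\{\sigma/2\},\qquad k_0=\frac\sigma2-\eta,\qquad k_1=\frac\sigma2+\eta,$$
$$S=\sqrt{2(h-1)^2+\eta^2},\qquad \beta^*=\frac{S+\eta}{h-1}.$$
Then $\sqrt2\le\beta^*<2$ and $2/\beta^*=(S-\eta)/(h-1)$. Hence
\begin{equation}\label{lim}
L\to 1+\frac\sigma2+S\qquad\text{as }\beta\to\beta^*.
\end{equation}

Now take $\sigma=h-1$. Then $1\le k_0\le k_1\le h-2$, and the limit in \eqref{lim} is $L_h'$. The inequality $w_1\le w_2$ holds because $k_0\le k_1$. For odd $h$ we have $k_0=k_1$, so $w_0\le w_1$ as well. For even $h$, the inequality $w_0\le w_1$ means $\beta\ge(h+2)/h$. It is strict at $\beta^*$, since $\beta^*>1.59$ for $h=4$ and $\beta^*\ge\sqrt2>4/3$ for $h\ge6$. So \eqref{mono} holds for every rational $\beta=d_1/d_0$ close enough to $\beta^*$.

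By Proposition \ref{shape}~ii), a repeated sum would have $l\ge k_0+k_1+2=h+1$ terms on each side. So there is none. Taking $\beta$ close to $\beta^*$ and then $p$ large, we obtain the theorem from Proposition \ref{growth}. \qed

\subsection{Proof of Theorem \ref{main}}

We make the choices of subsection \ref{choice} with $\sigma=h-2$. This time we need the condition
\begin{equation}\label{room}
w_{i-1}\le w_i-d_i\qquad(i\ge1),
\end{equation}
which implies \eqref{mono}. Both sides double when $i$ increases by $2$, so \eqref{room} is equivalent to
\begin{equation}\label{room2}
h-k_0\le(h-k_1-1)\beta,\qquad h-k_1\le(h-k_0-1)\frac2\beta.
\end{equation}

If $h\ge6$ is even, then $k_0=k_1=h/2-1$ and $\beta^*=\sqrt2$. Condition \eqref{room2} asks that $\beta$ and $2/\beta$ be at least $(h+2)/h$. As $(h+2)/h\le 4/3<\sqrt2$, it holds near $\beta^*$.

If $h$ is odd, then $k_0=(h-3)/2$ and $k_1=(h-1)/2$. The second inequality of \eqref{room2} holds because $\beta<2$, and the first says that $\beta\ge(h+3)/(h-1)$. For $h\ge11$ this fraction is at most $7/5<\sqrt2$, so \eqref{room2} again holds near $\beta^*$. In both of these cases the limit in \eqref{lim} is $L_h$.

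For $h=9$ we take $\beta=3/2$ instead. It satisfies \eqref{room2} and gives $L=1+\max\{15,44/3\}=16$.

Under \eqref{room}, parts ii) and iii) of Proposition \ref{shape} show that a repeated sum would have
$$l=l_0+l_1\ge k_0+k_1+3=h+1.$$
So $A$ is a $B_h$ sequence. We have seen that $L$ can be made as close to $L_h$ as we wish, and Proposition \ref{growth} with $p$ large gives $a_n\ll n^{L_h+\epsilon}$ and the running time. Since the $a_n$ are distinct, $A(x)\gg x^{1/(L_h+\epsilon)}\ge x^{1/L_h-\epsilon}$ for large $x$. \qed

\section{Infinite Sidon sequences}

We use the polynomial form of Cilleruelo's construction \cite{C}, with moduli small enough for discrete logarithms to be found by exhaustive search. The notation of section 2 is no longer in force.

List the irreducible polynomials of $\F_2[T]$ as $q_1,q_2,\dots$, by degree and then lexicographically. Put
$$m_j=2^{\deg q_j},\qquad Q_k=q_1\cdots q_k,\qquad n_k=\deg Q_k,$$
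and let $g_j$ be the lexicographically first generator of $(\F_2[T]/q_j)^*$. There are $(1+o(1))2^e/e$ irreducible polynomials of degree $e$. Therefore
\begin{equation}\label{sizes}
\deg q_k\sim\log_2k,\qquad k=o(n_k),\qquad n_{k+1}\sim n_k.
\end{equation}

Let $c=\sqrt2-1$. For $e\ge1$ put $E=e/(1-c)=(1+1/\sqrt2)e$, and note that
\begin{equation}\label{ident}
e+cE=E,\qquad 2E=e+e/c .
\end{equation}
Let $f$ be irreducible of degree $e$. We call $k$ \emph{admissible} for $f$ if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $n_k\ge e/c+3\lceil\log_2e\rceil$.
\item[(A2)] For every $j\ge1$ with $n_k-E\le n_j\le E$, the only polynomials $U,V$ of degree at most $E$ such that
$$Q_j\mid U,\qquad (Q_k/Q_j)\mid V,\qquad U\equiv V\pmod f$$
are $U=V=0$.
\end{enumerate}
Condition (A1) gives $n_k>E$, so every $j$ in (A2) is less than $k$. When $n_k>2E$, condition (A2) is vacuous.

Since $e/c<2E<4e$, by \eqref{sizes} we can fix $e_0$ with two properties. First, every $f$ of degree $e\ge e_0$ has an admissible $k$ with $n_k\le4e$. Second, $\deg q_j<e$ whenever $e\ge e_0$ and $n_j\le 4e$. Let $\Pp$ be the set of irreducible polynomials of degree at least $e_0$. The \emph{length} $k(f)$ of $f\in\Pp$ is its least admissible integer. Then $f$ is coprime to $Q_{k(f)}$.

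For $j\le k(f)$, let $x_j(f)$ be the integer determined by
$$g_j^{x_j(f)}\equiv f\pmod{q_j},\qquad m_j\le x_j(f)\le 2m_j-2.$$
We define $A=(a_f)_{f\in\Pp}$ by
$$a_f=\sum_{j=1}^{k(f)}x_j(f)\prod_{u<j}(4m_u).$$

\begin{prop}\label{issidon}
If $a_{f_1}+a_{f_2}=a_{f_1'}+a_{f_2'}$, then $\{f_1,f_2\}=\{f_1',f_2'\}$ as multisets. In particular the $a_f$ are distinct and $A$ is a Sidon sequence.
\end{prop}

\begin{proof}
There are no carries in the mixed base $(4m_j)$. The $j$-th digit of a sum of two terms is $0$, lies in $[m_j,2m_j-2]$, or is at least $2m_j$, according as none, one or both of the terms have length at least $j$. So the lengths on the two sides agree. After relabelling we may assume that
$$k=k(f_1)=k(f_1')\ge j=k(f_2)=k(f_2'),\qquad e=\deg f_1\ge\deg f_1'.$$
Put
$$U=f_1f_2-f_1'f_2',\qquad V=(f_1-f_1')f_2'.$$
The first $j$ digits show that $Q_j\mid U$. The next $k-j$ digits show that $Q_k/Q_j$ divides $f_1-f_1'$, and hence $V$. Also $U-V=f_1(f_2-f_2')$. By (A1), $f_2$ and $f_2'$ have degree at most $cn_j$, so $U$ and $V$ have degree at most $e+cn_j$.

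Suppose that the two multisets differ. Then $U\ne0$ by unique factorization, so $n_j\le e+cn_j$, that is, $n_j\le E$. By \eqref{ident}, $U$ and $V$ have degree at most $E$.

If $V=0$, then $Q_j$ divides $f_1(f_2-f_2')=U\ne0$. This is impossible, because $f_1$ is coprime to $Q_j$ and $\deg(f_2-f_2')<n_j$. So $V\ne0$, and therefore $n_k-n_j\le E$. Now $j$, $U$ and $V$ contradict (A2) for $f_1$.
\end{proof}

The next proposition shows that very few terms are lengthened by (A2).

\begin{prop}\label{few}
Let $e\ge e_0$, and let $k$ be the least integer satisfying {\rm(A1)}. Then $k(f)=k$ for all but at most $8\cdot2^e/e^2$ of the polynomials $f\in\Pp$ of degree $e$.
\end{prop}

\begin{proof}
At most $E<2e$ values of $j$ occur in (A2). Fix one of them. By \eqref{ident} and (A1), the number of pairs $(U,V)$ of degree at most $E$ with $Q_j\mid U$ and $(Q_k/Q_j)\mid V$ is at most
$$2^{E-n_j+1}\,2^{E-(n_k-n_j)+1}=2^{2E-n_k+2}\le4\cdot 2^e/e^3.$$
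If such a pair has $U=V$, then $Q_k\mid U$, and so $U=V=0$ because $n_k>E$. For every other pair, $U-V$ is a nonzero polynomial of degree less than $2e$, so it has at most one irreducible factor of degree $e$. Thus each pair violates (A2) for at most one $f$.
\end{proof}

\subsection{Proof of Theorem \ref{sidon}}

By Proposition \ref{issidon}, $A$ is a Sidon sequence. A polynomial $f$ of degree $e$ and length $k$ satisfies
$$2^{e/c}\le 2^{n_k}\le a_f<2^{n_k+2k}.$$
The lower bound gives $A(x)\le 2x^c$. By Proposition \ref{few} and \eqref{sizes}, there are $(1+o(1))2^e/e$ polynomials $f\in\Pp$ of degree $e$ with $a_f\le 2^{(1/c+o(1))e}$. This holds for every large $e$, so $A(x)\ge x^{c-o(1)}$.

To compute $a_f$, note that $k(f)\le n_{k(f)}\le4e$. By \eqref{sizes}, $m_j\le e^{O(1)}$ for all $j\le k(f)$. So the $q_j$, the $g_j$ and the digits $x_j(f)$ can all be found by exhaustive search in time polynomial in $e$. For given $j$ and $k$, condition (A2) says that a homogeneous linear system over $\F_2$, with $O(e)$ equations and unknowns, has only the zero solution. Gaussian elimination therefore finds $k(f)$ in polynomial time as well.

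Finally, let a positive integer $a$ be given. Expand it in the base $(4m_j)$, with digits $x_1,\dots,x_k$ and $x_k\ne0$. Then $n_k=O(\log 3a)$. Use the Chinese remainder theorem to find the polynomial $f$ of degree less than $n_k$ with $f\equiv g_j^{x_j}\pmod{q_j}$ for all $j\le k$. By (A1), this is the only polynomial that could index $a$. It remains to test whether $f$ is irreducible of degree at least $e_0$, which Berlekamp's algorithm \cite[Chapter 4]{LN} does in deterministic polynomial time over $\F_2$. If it is, we compute $a_f$ and compare it with $a$. \qed

\begin{thebibliography}{9}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{A dense infinite Sidon sequence}, European J. Combin. \textbf{2} (1981), 1--11.

\bibitem{BR} R. C. Bose and D. K. Ray-Chaudhuri, \emph{On a class of error correcting binary group codes}, Information and Control \textbf{3} (1960), 68--79.

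\bibitem{C} J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math. \textbf{255} (2014), 474--486; arXiv:1209.0326.

\bibitem{CT} J. Cilleruelo and R. Tesoro, \emph{Dense infinite $B_h$ sequences}, Publ. Mat. \textbf{59} (2015), no.~1; arXiv:1206.3087.

\bibitem{ET} P. Erd\H os and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{OB} K. O'Bryant, \emph{On the thickness of infinite generalized Sidon sets, II}, arXiv:2607.23795 (2026).

\bibitem{Ru} I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory \textbf{68} (1998), 63--71.

\end{thebibliography}

\end{document}
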